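\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\db}{\overline\partial}
\newcommand{\ol}{\overline}
\newcommand{\Td}{\widetilde}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\inte}{int}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

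\begin{document}
\title[Szeg\H{o} kernels and sharp equivariant embedding theorems]
{Szeg\H{o} kernels in bounded spectral windows and sharp equivariant embedding theorems for CR manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact CR manifold of arbitrary codimension $m$ with a transversal CR $\R^m$-action and a rigid positive CR line bundle $L$. We prove a full asymptotic expansion for the weighted Fourier--Szeg\H{o} kernel of $L^k$ on the whole domain of positivity. We then embed $X$ equivariantly in projective space by CR eigensections whose eigenvalues lie in a window of size independent of $k$, and we determine exactly which windows do this in every position. In codimension one, an open interval does so if and only if its length exceeds $4\pi/\ell$, where $\ell$ is the shortest period of the flow. This includes irregular Sasakian manifolds.
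\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

Let $(X,T^{1,0}X)$ be a compact connected CR manifold of dimension $2n+m$, with CR dimension $n\geq1$ and codimension $m\geq1$. Suppose that $X$ carries a transversal CR $\R^m$-action $(\eta,x)\mapsto\eta\circ x$ with generators $T=(T_1,\ldots,T_m)$, and let $L$ be a rigid positive CR line bundle over $X$. Compact Sasakian manifolds, regular or not, are examples with $m=1$. The natural coordinates for an equivariant projective embedding of $X$ are the elements of
\[
\cH^0_{b,\alpha}(X,L^k)=\{u\in C^\infty(X,L^k);\ \db_bu=0,\ -iT_ju=\alpha_ju,\ j=1,\ldots,m\},\qquad\alpha\in\R^m,
\]
and one has to decide which eigenvalues $\alpha$ to use. For a bounded set $W\subset\R^m$, which we call a \emph{window}, the space
\[
\cH^0_{b,W}(X,L^k)=\bigoplus_{\alpha\in W}\cH^0_{b,\alpha}(X,L^k)
\]
is finite dimensional. The question studied here is how small $W$ can be.

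Hsiao, Li and Marinescu \cite{HLM} embedded CR manifolds with a circle action using $W=[-k\delta,k\delta]$, $\delta>0$ small. Herrmann, Hsiao and Li \cite{HHL} extended this to $\R$-actions. Both papers deduce the embedding from a full asymptotic expansion of a smoothly weighted Szeg\H{o} kernel. For general $m$, Hsiao and Yang \cite{HY} recently proved the embedding theorem with $W=[-k\delta,k\delta]^m$. They obtain the scaling limit of the Szeg\H{o} kernel of this window, which is the leading term, but not an expansion. In all three works the window grows linearly with $k$, and the target has dimension of order $k^{n+m}$.

We improve both the expansion and the embedding. The full expansion holds in every codimension and needs no smallness assumption. A window of \emph{fixed} size suffices for the embedding, which lowers the dimension of the target to order $k^n$. We also give a necessary and sufficient condition on the window.

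The proofs rest on two ideas. The first is to pass to the complex manifold $X\times\R^m$ and multiply the metric of $L$ by $e^{-|y|^2}$, $y\in\R^m$. This is a partial Bargmann transform. It turns a Szeg\H{o} kernel with Gaussian weights into a Bergman kernel, and other weights are obtained by superposition. The second idea deals with the main difficulty of a bounded window, which is that its kernel sees all returns of the orbits. The leading term jumps with the stabilizer of the point, so pointwise asymptotics do not give an embedding. We therefore compute the scaling limits along arbitrary \emph{sequences} of points. Each limit is a Fock space model on a quotient of $\C^n\times\R^m$ by a stabilizer, and in these models the embedding problem can be solved by hand.

We turn to the precise statements; the terminology is explained in Section~\ref{s:prelim}. Fix a rigid Hermitian metric on $L$. The curvature of $L$ and the Levi forms of $X$ combine into a family of Hermitian forms $R_t$, $t\in\R^m$, on $T^{1,0}X$; see \eqref{e:Rt}. For $m=1$ this is the form $R^L-2s\mathcal L$ of \cite{HHL} with $s=-t$. Put
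\[
\cP=\{t\in\R^m;\ R_t\text{ is positive definite at every point of }X\}.
\]
This set is open and convex. Positivity of $L$ means that $\cP\neq\emptyset$, and we assume this throughout. Let $\Pi_{k,\alpha}$ be the orthogonal projection onto $\cH^0_{b,\alpha}(X,L^k)$. For $\tau\in C_0^\infty(\cP)$ the weighted Fourier--Szeg\H{o} operator is
\[
P_{k,\tau}=\sum_\alpha\tau(\alpha/k)\,\Pi_{k,\alpha}.
\]
If $s$ is a local rigid CR frame with $|s|^2=e^{-2\Phi}$, we write $P_{k,\tau,s}(x,x')$ for its kernel in the unit frame $e^{k\Phi}s^k$.

\begin{theorem}\label{t:wide}
Let $\tau\in C_0^\infty(\cP)$. Then $P_{k,\tau}(x,x')=O(k^{-\infty})$ away from the diagonal. Every point of $X$ has a canonical coordinate patch $D$, with a rigid CR frame $s$, such that
\[
P_{k,\tau,s}(x,x')=\int_{\R^m}e^{ik\varphi(x,x',t)}g(x,x',t,k)\,dt+O(k^{-\infty})\quad\text{on }D\times D.
\]
The phase is given explicitly by \eqref{e:phase}. For $t\in\supp\tau$ it satisfies
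\begin{equation}\label{e:phaseprop}
\begin{gathered}
\varphi(x,x,t)=0,\qquad\im\varphi(x,x',t)\geq c|x-x'|^2,\\
d_x\varphi|_{x=x'}=-d_{x'}\varphi|_{x=x'}=-2\im\db_b\Phi-\textstyle\sum_jt_j\omega_j.
\end{gathered}
\end{equation}
The symbol $g\sim\sum_{j\geq0}k^{n+m-j}g_j(x,x',t)$ vanishes for $t\notin\supp\tau$, and
\[
g_0(x,x,t)=(2\pi)^{-n-m}\,\tau(t)\det R_t(x).
\]
\end{theorem}

For $m=1$ and $\tau=\tau_\delta^2$ with small support this gives the expansion of \cite[Theorem 1.1]{HHL}, with the variable $t$ reversed.

Next we consider bounded windows. For $\chi\in C_0^\infty(\R^m)$ and $a\in\R^m$ put
\[
P_{k,\chi,a}=\sum_\alpha\chi(\alpha-a)\,\Pi_{k,\alpha},\qquad
\check\chi(\eta)=(2\pi)^{-m}\int\chi(\xi)e^{-i\xi\cdot\eta}\,d\xi.
\]
Let $\Gamma_x=\{\gamma\in\R^m;\ \gamma\circ x=x\}$ be the stabilizer of $x$. It is a discrete group. Let $\hol_x:\Gamma_x\to U(1)$ be the holonomy of $L$ along the orbit of $x$. For a subgroup $\Gamma\subset\R^m$ put $\Gamma^\perp=\{\xi\in\R^m;\ \xi\cdot\Gamma\subset2\pi\Z\}$.

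\begin{theorem}\label{t:narrow}
Let $\chi\in C_0^\infty(\R^m)$ and let $K\subset\cP$ be compact. The following hold as $k\to\infty$, uniformly in $a\in kK$.
\begin{itemize}
\item[(i)] $|P_{k,\chi,a}(x,x')|\leq Ck^n$ on $X\times X$, and for each fixed $x\in X$,
\[
P_{k,\chi,a}(x,x)=\Big(\frac k{2\pi}\Big)^n\det R_{a/k}(x)\sum_{\gamma\in\Gamma_x}\check\chi(\gamma)\,e^{-ia\cdot\gamma}\hol_x(\gamma)^k+o(k^n).
\]
\item[(ii)] Suppose that $\chi\geq0$ and that $\{\chi>0\}$ meets every coset of $\Gamma_x^\perp$, for every $x\in X$. Then $P_{k,\chi,a}(x,x)\geq ck^n$ for all $x\in X$, with $c>0$ independent of $x$.
\end{itemize}
\end{theorem}

Let $u_1,\ldots,u_d$ be a basis of $\cH^0_{b,W}(X,L^k)$ with $u_j\in\cH^0_{b,\alpha^j}(X,L^k)$. If these sections have no common zero, they define the equivariant Kodaira map
\[
\Psi_{k,W}:X\to\C\mathbb P^{d-1},\qquad x\mapsto[u_1(x),\ldots,u_d(x)].
\]
It intertwines the action on $X$ with the weighted diagonal action $\eta\circ[z_j]=[e^{i\alpha^j\cdot\eta}z_j]$. By a CR embedding we mean a smooth embedding $\Psi$ with $d\Psi(T^{1,0}X)=d\Psi(\C TX)\cap T^{1,0}\C\mathbb P^{d-1}$.

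\begin{definition}\label{d:res}
A set $\Omega\subset\R^m$ \emph{resolves} a discrete subgroup $\Gamma\subset\R^m$ if, for every coset $\Xi$ of $\Gamma^\perp$ and every $\theta\in\R^m\setminus\Gamma$, the function $\xi\mapsto e^{i\xi\cdot\theta}$ takes at least two values on $\Omega\cap\Xi$. We call $\Omega$ \emph{resolving} if it resolves $\Gamma_x$ for every $x\in X$.
\end{definition}

This condition depends only on the stabilizers of the action. Every sufficiently large ball is resolving (Lemma~\ref{l:ball}). Our main result is the following.

\begin{theorem}\label{t:embed}
Let $\Omega\subset\R^m$ be bounded and open.
\begin{itemize}
\item[(i)] Suppose that $\Omega$ is resolving, and let $K\subset\cP$ be compact. There are $k_0$ and $C$ such that, for all $k\geq k_0$ and all $a\in kK$, the map $\Psi_{k,a+\Omega}$ is a well defined $\R^m$-equivariant CR embedding of $X$, and
\[
C^{-1}k^n\leq\dim\cH^0_{b,a+\Omega}(X,L^k)\leq Ck^n.
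\]
\item[(ii)] Suppose that $\Omega$ is not resolving. There is $r>0$ such that, for every $k$, every ball of radius $r$ in $\R^m$ contains a point $a$ for which $\Psi_{k,a+\Omega}$ is not everywhere defined or not injective.
\end{itemize}
In particular, if $K$ has nonempty interior, the conclusion of {\rm(i)} holds if and only if $\Omega$ is resolving.
\end{theorem}

\begin{remark}
Adding CR sections to an embedding, or rescaling them, gives again an embedding. If $0\in\cP$, we may take $a=0$ and a large ball $\Omega$. So the embedding theorems of \cite{HLM,HHL,HY} follow, for every $\delta>0$. Part (ii) concerns windows in arbitrary position; for special values of $a$ a smaller window may suffice.
\end{remark}

Bounded windows have appeared before in other settings. Ross and Thomas \cite{RT} embed polarized orbifolds in weighted projective spaces by a bounded number of consecutive powers of the polarization. This corresponds to quasi-regular Sasakian manifolds, where the eigenvalues lie in a lattice; see also \cite{HHLc}. Sums over periods like the one in Theorem~\ref{t:narrow}(i) are familiar from local trace formulae for Toeplitz operators on compact K\"ahler manifolds, due to Borthwick, Paul and Uribe \cite{BPU}, Paoletti \cite{P1,P2}, and Zelditch and Zhou \cite{ZZ}. We follow these works in writing the spectral weight as an integral along the flow. The additional point here is uniformity across orbit types, which leads to Theorems~\ref{t:narrow}(ii) and~\ref{t:embed}. Complexifications of CR manifolds with transversal actions are used in \cite{BRT,FH}. Our only asymptotic input is the classical Bergman kernel expansion; no result of \cite{HLM,HHL,HY} is needed.

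\subsection{Applications: codimension one and Sasakian manifolds}

Let $m=1$. Denote by $\ell$ the shortest period of a closed orbit, with $\ell=\infty$ if there is none.

\begin{corollary}\label{c:one}
Let $m=1$, let $K\subset\cP$ be a compact interval of positive length, and let $r>0$. The map $\Psi_{k,(a,a+r)}$ is a CR embedding for all large $k$ and all $a\in kK$ if and only if $r>4\pi/\ell$.
\end{corollary}

\begin{proof}
Every open interval resolves $\{0\}$. An open interval resolves $\ell'\Z$ exactly when it contains two consecutive points of every coset of $(2\pi/\ell')\Z$, that is, when its length exceeds $4\pi/\ell'$. There are only finitely many stabilizers by Lemma~\ref{l:stab}. Now apply Theorem~\ref{t:embed}.
\end{proof}

The next statement sharpens the equivariant Boutet de Monvel theorem of \cite{HHL}. It should also be compared with the embeddings of \cite{HHMS}, which use eigenvalues in $(\delta_1k,\delta_2k)$.

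\begin{corollary}\label{c:sas}
Let $X$ be a compact connected Sasakian manifold with Reeb field $T$. If $r>4\pi/\ell$, then for all large $a$ the CR eigenfunctions of $-iT$ with eigenvalues in $(a,a+r)$ give equivariant CR embeddings of $X$ in $\C^d$ and in $\C\mathbb P^{d-1}$. If $0<r\leq4\pi/\ell$, both statements fail for arbitrarily large $a$.
\end{corollary}

\begin{proof}
Take $L$ trivial with the constant metric. Then $\cP=(0,\infty)$ and the spaces $\cH^0_{b,\alpha}$ do not depend on $k$. Corollary~\ref{c:one} with $K=[1,2]$ and $k=\lfloor a\rfloor$ gives the projective embedding, and hence the affine one.

Let $r\leq4\pi/\ell$, let $x$ have period $\ell$, and let $a=2\pi j/\ell$ with $j\geq1$ an integer. An eigenfunction that does not vanish at $x$ has its eigenvalue in $(2\pi/\ell)\Z$. The only such value that can lie in $(a,a+r)$ is $2\pi(j+1)/\ell$. So all the eigenfunctions in the window take the same value at the distinct points $x$ and $\frac{\ell}{j+1}\circ x$.
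\end{proof}

\section{Preliminaries}\label{s:prelim}

\subsection{Notation}
We write $v\cdot w=\sum v_jw_j$, also for complex vectors. The letters $c,C$ denote positive constants independent of $k$. A family of kernels is $O(k^{-\infty})$ if, in local unit frames, each of its derivatives is $O(k^{-M})$ locally uniformly, for every $M$. Symbol expansions $b\sim\sum k^{N-j}b_j$ hold locally uniformly with all derivatives. An \emph{almost analytic extension} of a smooth function $f(z)$ is a smooth function $\Td f(z,z')$ such that $\Td f(z,z)=f(z)$, and $\db_z\Td f$ and $\partial_{z'}\Td f$ vanish to infinite order on the diagonal.

\subsection{CR manifolds with $\R^m$-action and rigid CR line bundles}
The action is \emph{CR} if it is by CR automorphisms. It is \emph{transversal} if
\[
\C TX=T^{1,0}X\oplus T^{0,1}X\oplus\C T_1\oplus\cdots\oplus\C T_m.
\]
Let $\omega_j$ be the real one-form that vanishes on $T^{1,0}X\oplus T^{0,1}X$ and satisfies $\omega_j(T_l)=-\delta_{jl}$.

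A function is \emph{rigid} if all $T_j$ annihilate it. A \emph{rigid CR line bundle} $L$ is given by local frames $s$, called rigid CR frames, whose transition functions are rigid and CR. The operators $\db_b$ and $T_j$ act on the coefficients in these frames, and they commute. A metric on $L$ is rigid if its weights $\Phi$, defined by $|s|^2=e^{-2\Phi}$, are rigid. The action then lifts to $L$ and preserves the metric. We write $U_\eta=\exp(\eta\cdot T)$ for the induced operator on sections. Thus $|U_\eta u|(x)=|u|(\eta\circ x)$, and $U_\eta u=e^{i\alpha\cdot\eta}u$ if $-iTu=\alpha u$. The holonomy is defined by
\[
(U_\gamma u)(x)=\hol_x(\gamma)^k\,u(x),\qquad\gamma\in\Gamma_x,\ u\in C^\infty(X,L^k),\ k\geq1.
\]

By Baouendi, Rothschild and Treves \cite{BRT}, each point has \emph{canonical coordinates} $(z,\theta)\in\C^n\times\R^m$. In these coordinates $T_j=\partial/\partial\theta_j$, and $T^{1,0}X$ is spanned by
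\[
Z_l=\frac\partial{\partial z_l}+i\frac{\partial\phi}{\partial z_l}(z)\cdot\frac\partial{\partial\theta},\qquad l=1,\ldots,n,
\]
where $\phi$ is smooth with values in $\R^m$. The functions $z$ and $\zeta=\theta+i\phi(z)$ are CR. Rigid CR functions are locally the holomorphic functions of $z$. Hence a change of canonical coordinates has the local form
\begin{equation}\label{e:change}
z\mapsto H(z),\qquad\zeta\mapsto\zeta+q(z),\qquad H,q\text{ holomorphic}.
\end{equation}
Such a change, or a change of rigid CR frame, alters $\Phi+t\cdot\phi$ by a pluriharmonic function of $z$. Therefore
\begin{equation}\label{e:Rt}
R_t(Z_l,\ol Z_j)=2\frac{\partial^2(\Phi+t\cdot\phi)}{\partial z_l\,\partial\ol z_j}
\end{equation}
defines a global invariant Hermitian form on $T^{1,0}X$.

Fix an invariant Hermitian metric $\langle\cdot|\cdot\rangle$ on $T^{1,0}X$, for instance $R_{t_0}$ with $t_0\in\cP$. Extend it to $\C TX$ so that the above splitting is orthogonal and the $T_j$ are orthonormal. It defines an invariant distance $d$, the determinant $\det R_t$, and the volume form
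\begin{equation}\label{e:vol}
dv_X=2^n\det\big(\langle Z_l|Z_j\rangle\big)\,dz\,d\theta,
\end{equation}
where $dz$ is Lebesgue measure on $\C^n$. Norms and kernels on $X$ refer to $dv_X$. Since $X$ is compact and the $T_j$ are independent, there is $\varepsilon_0>0$ with
\begin{equation}\label{e:free}
d(\eta\circ x,x)\geq c|\eta|\qquad\text{for all }x\in X,\ |\eta|\leq\varepsilon_0.
\end{equation}

\subsection{Bergman kernels}
We shall use the following classical facts. For (i) and (ii) see \cite[Sections 1.5 and 4.1]{MM}. Part (iii) goes back to \cite{BS,Ca,Ze}; in this form it is \cite[Theorem 3.1]{BBS}, with the remark on volume forms in Section 2.5 there.

\begin{theorem}\label{t:berg}
Let $F$ be a positive Hermitian holomorphic line bundle over a compact complex manifold of dimension $N$ with a smooth volume form. Let $B_k$ be the orthogonal projection onto the holomorphic sections of $F^k$.
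\begin{itemize}
\item[(i)] $\norm{u-B_ku}\leq Ck^{-1/2}\norm{\db u}$ for smooth $u$ and large $k$.
\item[(ii)] $B_k(Z,Z')=O(k^{-\infty})$ away from the diagonal.
\item[(iii)] On a small coordinate patch take a holomorphic frame with $|s|^2=e^{-\psi}$, and let the volume form be $V$ times Lebesgue measure. Let $\Td\psi$ be an almost analytic extension of $\psi$, and put $E=\Td\psi(Z,Z')-\frac12\psi(Z)-\frac12\psi(Z')$. Then $\re E\leq-c|Z-Z'|^2$, and in the unit frame
\[
B_k(Z,Z')=e^{kE}\,b(Z,Z',k)+O(k^{-\infty}),\qquad b\sim\sum_{j\geq0}k^{N-j}b_j,
\]
where $b_0(Z,Z)=\pi^{-N}V^{-1}\det(\partial^2\psi/\partial Z_l\partial\ol Z_j)$.
\end{itemize}
\end{theorem}

A weight $k\psi$ varies by $O(1)$ on balls of radius $1/k$. So on any complex manifold of dimension $N$, the coefficient $f$ of a holomorphic section of $F^k$ in a unit frame satisfies the Cauchy estimate
\begin{equation}\label{e:cauchy}
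|\partial^\beta f(Z)|\leq C_\beta k^{N+|\beta|}\norm f_{L^2(B(Z,1/k))}
\end{equation}
locally uniformly. It applies in each variable to kernels that are holomorphic in $Z$ and antiholomorphic in $Z'$.

\section{The stabilizers of the $\R^m$-action}

In this section we describe how stabilizers vary along a sequence of points, at the scale $k^{-1/2}$.

Fix $p\in X$. The abelian group $\Gamma_p$ acts unitarily on $T^{1,0}_pX$, which we identify with the real subspace $\re(T^{1,0}_pX\oplus T_p^{0,1}X)$. Choose linear coordinates $v\in\C^n$ on it in which $\gamma\cdot v=(e_1(\gamma)v_1,\ldots,e_n(\gamma)v_n)$, with characters $e_l$. The map $\mathcal S(v,\eta)=\eta\circ\exp_p(v)$ is a diffeomorphism from a neighborhood of $0\in\C^n\times\R^m$ onto a neighborhood of $p$. It satisfies
\begin{equation}\label{e:slice}
\gamma\circ\mathcal S(v,\eta)=\mathcal S(\gamma\cdot v,\eta),\qquad\gamma\in\Gamma_p.
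\end{equation}

\begin{lemma}\label{l:stab}
For small $(v,\eta)$, the stabilizer of $\mathcal S(v,\eta)$ is $\{\gamma\in\Gamma_p;\ e_l(\gamma)=1\text{ whenever }v_l\neq0\}$. Only finitely many groups occur as stabilizers on $X$.
\end{lemma}

\begin{proof}
As in \cite{HHL}, the closure of the image of $\R^m$ in the isometry group of $X$ is a compact abelian Lie group \cite{MS}. By the slice theorem \cite[Chapter II, \S5]{Br}, the stabilizer in this group of a point near $p$ is conjugate to a subgroup of the stabilizer of $p$. The group is abelian, so $\Gamma_x\subset\Gamma_p$ for $x$ near $p$. The first claim now follows from \eqref{e:slice}, and the second from compactness of $X$.
\end{proof}

\begin{lemma}\label{l:centre}
Let $k$ run through a sequence tending to infinity, and let $x_k\in X$. After passing to a subsequence, there are a convergent sequence $p_k\in X$ and a group $\Lambda$ such that:
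\begin{itemize}
\item[(a)] $d(x_k,p_k)=O(k^{-1/2})$;
\item[(b)] $\Gamma_{p_k}=\Lambda$ for all $k$;
\item[(c)] $\sqrt k\,\inf\{d(\eta\circ p_k,p_k);\ |\eta|\leq R,\ \dist(\eta,\Lambda)\geq\varepsilon\}\to\infty$ for all $R,\varepsilon>0$.
\end{itemize}
If $x_k=x$ is constant, one can take $p_k=x$.
\end{lemma}

\begin{proof}
We may assume that $x_k\to p$ and write $x_k=\mathcal S(v_k,\theta_k)$. We may also assume that each sequence $\sqrt k\,|v_{k,l}|$ either is bounded or tends to infinity. Let $J$ be the set of $l$ of the second kind. Let $v_k^J$ be $v_k$ with the coordinates outside $J$ replaced by $0$. Put
\[
p_k=\mathcal S(v_k^J,\theta_k),\qquad\Lambda=\{\gamma\in\Gamma_p;\ e_l(\gamma)=1\text{ for all }l\in J\}.
\]
Then (a) is clear, and (b) holds for large $k$ by Lemma~\ref{l:stab}.

If (c) fails, then along a subsequence there are $\eta_k\to\gamma\notin\Lambda$ with $d(\eta_k\circ p_k,p_k)=O(k^{-1/2})$. It follows that $\gamma\in\Gamma_p$, so $e_l(\gamma)\neq1$ for some $l\in J$. By \eqref{e:slice}, $\eta_k\circ p_k=\mathcal S(\gamma\cdot v_k^J,\theta_k+\eta_k-\gamma)$. The distance from this point to $p_k$ is at least $c|e_l(\gamma)-1||v_{k,l}|$, which is not $O(k^{-1/2})$. This is a contradiction.
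\end{proof}

\begin{lemma}\label{l:ball}
Every sufficiently large ball is resolving.
\end{lemma}

\begin{proof}
Let $\Gamma$ be discrete. Then $\R^m/\Gamma^\perp$ is compact, $\Gamma^\perp$ is generated by a bounded subset $B\ni0$, and $(\Gamma^\perp)^\perp=\Gamma$. A large ball contains $\xi+B$ for some point $\xi$ of each coset of $\Gamma^\perp$, so it resolves $\Gamma$. By Lemma~\ref{l:stab} only finitely many $\Gamma$ have to be considered.
\end{proof}

\section{The operators $-iT_j$ and the complexification of $X$}

From now on $K\subset\cP$ is compact, $K'\subset\cP$ is a compact set with $K\subset\inte K'$, and $k$ is large.

\subsection{The spectral gap}
Put $\Box_b=\db_b^*\db_b$ on sections of $L^k$. The operator $\Box_b-\sum T_j^2$ is elliptic and formally self-adjoint, and it commutes with the symmetric operators $-iT_j$. Hence $L^2(X,L^k)$ has an orthonormal basis of smooth joint eigensections of $\Box_b,-iT_1,\ldots,-iT_m$. Let $L^2_\alpha$ be the closed span of those with $-iTu=\alpha u$. On $\cH^0_{b,\alpha}(X,L^k)$ the elliptic operator equals $|\alpha|^2$. Thus $\cH^0_{b,W}(X,L^k)$ is finite dimensional for bounded $W$.

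\begin{lemma}\label{l:gap}
For $\alpha\in kK'$ and smooth $u\in L^2_\alpha$ we have $\norm{u-\Pi_{k,\alpha}u}^2\leq Ck^{-1}\norm{\db_bu}^2$.
\end{lemma}

\begin{proof}
The left side is the squared distance from $u$ to $\cH^0_{b,\alpha}(X,L^k)$. So the claim does not depend on the invariant metric, and we may use $R_{t_0}$. This metric is K\"ahler in the variable $z$ of each canonical patch.

Put $t=\alpha/k$, and let $v$ be a smooth $L^k$-valued $(0,1)$-form with $-iTv=\alpha v$. On a canonical patch that is a product of balls, $v=e^{i\alpha\cdot\zeta}f(z)s^k$, where $f$ is a $(0,1)$-form in $z$. The metric and the volume form do not depend on $\theta$. Hence $\db_b$ and $\db_b^*$ act on $f$ as $\db$ and its formal adjoint for the weight $e^{-2k(\Phi+t\cdot\phi)}$. We have $R_t\geq c$ uniformly for $t\in K'$. The Bochner--Kodaira--Nakano inequality \cite[Section 1.4]{MM} therefore gives, in the weighted norms,
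\[
(ck-C)\norm{f'}^2\leq\norm{\db f'}^2+\norm{\db^*f'}^2
\]
for $(0,1)$-forms $f'$ supported in a fixed compact subset of the $z$-ball.

Take a finite partition $\sum\rho_i^2=1$ subordinate to such patches. Apply the inequality to $f'=\rho_i(\cdot,\theta)f$, integrate in $\theta$ and sum over $i$. The derivatives of the $\rho_i$ contribute at most $C\norm v^2$. For large $k$ we obtain
\[
ck\norm v^2\leq\norm{\db_bv}^2+\norm{\db_b^*v}^2.
\]
Suppose that $u\in L^2_\alpha$ and $\Box_bu=\mu u$ with $\mu>0$, $u\neq0$. Taking $v=\db_bu$ gives $ck\mu\leq\mu^2$. So the nonzero eigenvalues of $\Box_b$ on $L^2_\alpha$ are at least $ck$, and the lemma follows.
\end{proof}

\subsection{The complexification}
Let $Y=X\times\R^m$, with points $(x,y)$. By \eqref{e:change}, the functions $z$ and $w=\zeta-iy$ are the local coordinates of a complex structure on $Y$. The bundle $T^{0,1}Y$ is spanned by the fields $\ol Z_l$ and $\partial_{y_j}+iT_j$. The pull-back of $L$ is holomorphic, with the rigid CR frames as holomorphic frames. We give it the metric
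\[
|s|^2=e^{-\psi},\qquad\psi=2\Phi(z)+|y|^2,\qquad y=\phi(z)-\im w,
\]
and we give $Y$ the volume form $dv_X\,dy$. Then
\[
\partial\db\psi=2\partial\db\Phi+2y\cdot\partial\db\phi+2\sum_j\partial y_j\wedge\db y_j.
\]
The frame $(Z_l,\partial/\partial w_j)$ differs from the coordinate frame by a unipotent matrix. In it, this form is block diagonal with blocks $R_y$ and $\frac12I_m$. So the metric is positive over $X\times\cP$. By \eqref{e:vol}, the coefficient $b_0$ of Theorem~\ref{t:berg}, with $N=n+m$, becomes
\begin{equation}\label{e:b0}
b_0=(2\pi)^{-n-m}\det R_y(x)\quad\text{on the diagonal}.
\end{equation}

Multiplication by $e^{-k|y|^2/2}$ identifies $L^2(Y,L^k)$ with $L^2(X,L^k)\otimes L^2(\R^m)$. We make this identification from now on. The operator $\db$ then consists of $\db_b$ and the operators $\mathcal A_j=\partial_{y_j}+ky_j+iT_j$, and we put $\norm{\db v}^2=\norm{\db_bv}^2+\sum\norm{\mathcal A_jv}^2$. On $L^2_\alpha\otimes L^2(\R^m)$ we have $\mathcal A_j=\partial_{y_j}+ky_j-\alpha_j$. These operators annihilate the normalized Gaussian
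\[
g_{k,\alpha}(y)=(k/\pi)^{m/4}e^{-|\alpha-ky|^2/2k}.
\]
Therefore
\[
\cE_k=\bigoplus_{\alpha\in kK'}\cH^0_{b,\alpha}(X,L^k)\otimes g_{k,\alpha}
\]
is a finite dimensional space of holomorphic $L^2$ sections on $Y$. Let $S_k$ be the orthogonal projection onto $\cE_k$. Its kernel on the slice $y=y'=t$ is
\begin{equation}\label{e:G}
G_k(x,x',t):=S_k\big((x,t),(x',t)\big)=(k/\pi)^{m/2}\sum_{\alpha\in kK'}e^{-|\alpha-kt|^2/k}\,\Pi_{k,\alpha}(x,x').
\end{equation}

\begin{lemma}\label{l:approx}
Let $K''\subset\inte K'$ be compact. For smooth $v$ supported in $X\times K''$ we have $\norm{v-S_kv}^2\leq Ck^{-1}\norm{\db v}^2$.
\end{lemma}

\begin{proof}
Let $v_\alpha$ be the component of $v$ in $L^2_\alpha\otimes L^2(\R^m)$. It is smooth and supported in $X\times K''$. Expanding in the joint eigenbasis shows that $\norm{\db v}^2=\sum\norm{\db v_\alpha}^2$. So it suffices to treat each $v_\alpha$, with a constant independent of $\alpha$.

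If $\alpha\notin kK'$, then $|ky-\alpha|\geq ck$ on $K''$. Integration by parts gives
\[
\sum_j\norm{\mathcal A_jv_\alpha}^2=\norm{\nabla_yv_\alpha}^2+\big\Vert\,|ky-\alpha|\,v_\alpha\big\Vert^2-mk\norm{v_\alpha}^2\geq k\norm{v_\alpha}^2.
\]

If $\alpha\in kK'$, put $u=\int v_\alpha(\cdot,y)g_{k,\alpha}(y)\,dy$. The harmonic oscillator $\sum\mathcal A_j^*\mathcal A_j$ on $L^2(\R^m)$ has spectrum $\{0,2k,4k,\ldots\}$ and kernel $\C g_{k,\alpha}$. Hence
\[
\norm{v_\alpha-u\otimes g_{k,\alpha}}^2\leq(2k)^{-1}\sum_j\norm{\mathcal A_jv_\alpha}^2.
\]
Also $\norm{\db_bu}\leq\norm{\db_bv_\alpha}$, so $\norm{u-\Pi_{k,\alpha}u}^2\leq Ck^{-1}\norm{\db_bv_\alpha}^2$ by Lemma~\ref{l:gap}. Since $\Pi_{k,\alpha}u\otimes g_{k,\alpha}\in\cE_k$, the lemma follows.
\end{proof}

With Lemma~\ref{l:approx} in place of H\"ormander's estimate, we can localize $S_k$ in the usual way; compare \cite[Section 3]{BBS}.

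\begin{proposition}\label{p:tube}
Over $X\times\inte K'$, the kernel of $S_k$ satisfies {\rm(ii)} and {\rm(iii)} of Theorem~\ref{t:berg}, with $\psi=2\Phi+|y|^2$.
\end{proposition}

\begin{proof}
Fix $Z_0\in X\times\inte K'$. Choose holomorphic coordinates centered at $Z_0$ and a frame in which $\psi=|Z|^2+O(|Z|^3)$. Let $\rho_0$ be a cut-off function equal to $1$ near $0$. For small $\varepsilon$ the weight
\[
\log(1+|Z|^2)+\rho_0(Z/\varepsilon)\big(\psi-\log(1+|Z|^2)\big)
\]
defines a positive metric on $\mathcal O(1)\to\C\mathbb P^N$, because the second term is $O(\varepsilon)$ in $C^2$. Extend the volume form to $\C\mathbb P^N$ as well. A neighborhood $U\Subset X\times\inte K'$ of $Z_0$, with its line bundle, metric and volume form, is then identified with an open set of this compact model. Let $B_k$ be the Bergman projection of the model. Choose neighborhoods $U_0\Subset U_1\Subset U$ of $Z_0$ and $\rho\in C_0^\infty(U)$ with $\rho=1$ on $U_1$. For $Z'\in U_0$ put $\beta_{Z'}=\rho B_k(\cdot,Z')$.

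We first show that $\beta_{Z'}$ almost reproduces the elements of $\cE_k$. Let $f\in\cE_k$ with $\norm f=1$, and put $v=\rho f-B_k(\rho f)$ on the model. Then $\norm v\leq C$, $B_kv=0$, and $v$ is holomorphic on $U_1$. Given open sets $V'\Subset V\subset U_1$, take $\rho'\in C_0^\infty(V)$ equal to $1$ near $\ol{V'}$. By Theorem~\ref{t:berg}(ii), $B_k(\rho'v)=-B_k((1-\rho')v)$ is $O(k^{-\infty})$ on $V'$. Theorem~\ref{t:berg}(i), applied to $\rho'v$, then gives
\[
\norm v_{L^2(V')}\leq Ck^{-1/2}\norm v_{L^2(V)}+O(k^{-\infty}).
\]
Iterating over nested sets and using \eqref{e:cauchy}, we find that $v=O(k^{-\infty})$ on $U_0$. This says that
\[
f(Z')=(f\,|\,\beta_{Z'})+O(k^{-\infty}),
\]
uniformly in $f$ and $Z'\in U_0$. Consequently $\norm{S_k(\cdot,Z')-S_k\beta_{Z'}}=O(k^{-\infty})$.

Next, $\norm{\db\beta_{Z'}}=O(k^{-\infty})$ by Theorem~\ref{t:berg}(ii). Lemma~\ref{l:approx} gives $\norm{\beta_{Z'}-S_k\beta_{Z'}}=O(k^{-\infty})$. Thus
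\[
\norm{S_k(\cdot,Z')-\beta_{Z'}}_{L^2(Y)}=O(k^{-\infty})\quad\text{uniformly for }Z'\in U_0.
\]
By \eqref{e:cauchy}, $S_k-B_k=O(k^{-\infty})$ on $U_0\times U_0$, and $S_k=O(k^{-\infty})$ on $(Y\setminus\ol U)\times U_0$. Since $U$ can be taken arbitrarily small, both assertions follow.
\end{proof}

Let $\Td\Phi$ and $\Td\phi$ be almost analytic extensions of $\Phi$ and $\phi$. For $x=(z,\theta)$ and $x'=(z',\theta')$ define $\sigma=\zeta-\ol{\zeta'}-2i\Td\phi(z,z')\in\C^m$, and define $\varphi$ by
\begin{equation}\label{e:phase}
i\varphi(x,x',t)=2\Td\Phi(z,z')-\Phi(z)-\Phi(z')+it\cdot\sigma-\tfrac14\,\sigma\cdot\sigma.
\end{equation}

\begin{corollary}\label{c:G}
For $t$ in a neighborhood of $K$, we have $G_k=O(k^{-\infty})$ away from $x=x'$. Each point of $X$ has a canonical patch on which \eqref{e:phaseprop} holds for these $t$ and
\begin{equation}\label{e:Gexp}
G_{k,s}(x,x',t)=e^{ik\varphi(x,x',t)}\,b(x,x',t,k)+O(k^{-\infty}).
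\end{equation}
Here $b\sim\sum k^{n+m-j}b_j$ and $b_0(x,x,t)=(2\pi)^{-n-m}\det R_t(x)$. In particular, uniformly on $X\times X\times K$,
\begin{equation}\label{e:gauss}
|G_k(x,x',t)|\leq Ck^{n+m}e^{-ck\,d(x,x')^2}+O(k^{-\infty}).
\end{equation}
\end{corollary}

\begin{proof}
An almost analytic extension of $\psi$ is $\Td\psi=2\Td\Phi+\Td y\cdot\Td y$, where $\Td y=\Td\phi(z,z')-(w-\ol{w'})/2i$. For $w=\zeta-it$ and $w'=\zeta'-it$ we get $\Td y=t+\frac i2\sigma$. So the exponent $E$ of Theorem~\ref{t:berg} equals $i\varphi$. Proposition~\ref{p:tube} and \eqref{e:b0} give \eqref{e:Gexp} and the bound on $\im\varphi$, locally in $t$. The phase does not depend on the neighborhood in $t$, so the amplitudes can be glued by a finite partition of unity in $t$. On the diagonal $\sigma=0$ and $d_x\sigma_j=d\theta_j-i(\partial\phi_j-\db\phi_j)=-\omega_j$. This gives the rest of \eqref{e:phaseprop}.
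\end{proof}

Formula \eqref{e:Gexp} is preserved, with the same amplitude, when the chart and the frame are changed. Indeed, under \eqref{e:change} we replace $\Td\phi$ by $\Td\phi+(q(z)-\ol{q(z')})/2i$, which leaves $\sigma$ unchanged. Under $s\mapsto e^{Q(z)}s$ we replace $\Td\Phi$ by $\Td\Phi-(Q(z)+\ol{Q(z')})/2$.

\section{Szeg\H{o} kernels and equivariant embedding theorems}

\subsection{The weighted Fourier--Szeg\H{o} kernel}

\begin{proof}[Proof of Theorem~\ref{t:wide}]
Take $K=\supp\tau$. By Borel's lemma there are smooth functions $\tau_k$, supported in $K$, with $\tau_k\sim\sum_j\frac1{j!}(-\Delta/4k)^j\tau$. Convolution with $(k/\pi)^{m/2}e^{-k|t|^2}$ is the heat operator $e^{\Delta/4k}$. By Taylor's formula, $e^{\Delta/4k}\tau_k=\tau+r_k$ with $\sup|r_k|=O(k^{-\infty})$. So \eqref{e:G} gives
\begin{equation}\label{e:super}
\int\tau_k(t)\,G_k(x,x',t)\,dt=P_{k,\tau}(x,x')+\sum_{\alpha\in kK'}r_k(\alpha/k)\,\Pi_{k,\alpha}(x,x').
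\end{equation}

We claim that the last sum is $O(k^{-\infty})$. Let $\{u_j\}$ be an orthonormal basis of $\cH^0_{b,kK'}(X,L^k)$ consisting of eigensections, with eigenvalues $\alpha^j$. Then $\{u_j\otimes g_{k,\alpha^j}\}$ is an orthonormal basis of $\cE_k$. Applying \eqref{e:cauchy} to the unit vectors of $\cE_k$, we get
\[
\sum_j|\partial^\beta u_j(x)|^2\,g_{k,\alpha^j}(y)^2\leq C_\beta k^{2N+2|\beta|}\qquad\text{for }\dist(y,K')\leq1.
\]
Each $g_{k,\alpha^j}^2$ has integral at least $\frac12$ over this set of $y$. So $\sum_j|\partial^\beta u_j(x)|^2$ grows at most polynomially in $k$, and the claim follows from the Cauchy--Schwarz inequality.

The theorem now follows from \eqref{e:super} and Corollary~\ref{c:G}, with $g=\tau_kb$.
\end{proof}

\subsection{Bounded windows}
Let $\chi\in C_0^\infty(\R^m)$ and put $\chi_k(\xi)=\chi(\xi)e^{|\xi|^2/k}$. Then $\check\chi_k\to\check\chi$ in the Schwartz space. Let $a=kt$ with $t\in K$. For large $k$ we have $a+\supp\chi\subset kK'$. Fourier inversion and \eqref{e:G} give the exact formula
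\begin{equation}\label{e:flow}
P_{k,\chi,a}(x,x')=(\pi/k)^{m/2}\int_{\R^m}\check\chi_k(\eta)\,e^{-ia\cdot\eta}\,(U_\eta G_k)(x,x',t)\,d\eta,
\end{equation}
where $U_\eta$ acts in the variable $x$.

\begin{lemma}\label{l:tail}
The contribution of a measurable set $A\subset\R^m$ to \eqref{e:flow} has norm at most
\[
\frac{Ck^n}{1+\dist(0,A)}\exp\Big(-ck\inf_{\eta\in A}d(\eta\circ x,x')^2\Big)+O(k^{-\infty}),
\]
uniformly in $A$, $x$, $x'$ and $a\in kK$. In particular $|P_{k,\chi,a}(x,x')|\leq Ck^n$.
\end{lemma}

\begin{proof}
Tile $\R^m$ by congruent cubes of diameter $\varepsilon_0$. On a closed cube, let $\eta_0$ minimize $d(\eta\circ x,x')$. By the triangle inequality and \eqref{e:free},
\[
2d(\eta\circ x,x')\geq d(\eta\circ x,\eta_0\circ x)\geq c|\eta-\eta_0|.
\]
So for any fixed $c'>0$ the integral of $e^{-c'k\,d(\eta\circ x,x')^2}$ over the cube is at most $Ck^{-m/2}$. Write the exponential in \eqref{e:gauss} as a product of two equal factors. Bound one of them by its supremum over $A$, and integrate the other over each cube that meets $A$. Summing over these cubes with $|\check\chi_k(\eta)|\leq C(1+|\eta|)^{-m-1}$ proves the lemma.
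\end{proof}

Let $p\in X$ and $t\in\cP$. A canonical chart centered at $p$, together with a rigid CR frame $s$, is called \emph{normal at $(p,t)$} if
\begin{equation}\label{e:normal}
\phi(z)=O(|z|^2),\qquad2(\Phi+t\cdot\phi)(z)=|z|^2+O(|z|^3).
\end{equation}
Any chart and frame can be made normal in four steps. Translate the coordinates to $p$. Add an affine holomorphic function of $z$ to $\zeta$. Multiply $s$ by the exponential of a holomorphic polynomial of degree two. Finally make a linear change of $z$. These steps can be chosen to depend smoothly on $(p,t)$. So if $(p_k,t_k)$ converges in $X\times\cP$, we can choose normal charts at $(p_k,t_k)$ that converge in $C^\infty$ on a fixed ball. By the observation after Corollary~\ref{c:G}, \eqref{e:Gexp} holds uniformly in these charts.

We extend a normal chart along the orbits by $\kappa(z,\theta)=\theta\circ\kappa(z,0)$, for small $z$ and all $\theta\in\R^m$. This is a local CR diffeomorphism. We extend $s$ to a rigid CR frame of $\kappa^*L$ by the lifted action. Put $s_t=e^{it\cdot\zeta}s$. This is a CR frame with $-iTs_t=ts_t$ and $|s_t|^2=e^{-2(\Phi+t\cdot\phi)}$. For a section $u$ of $L^k$ write $\kappa^*u=\widehat u\,s_t^k$. For a kernel $\sum u_j\otimes v_j^*$, a hat denotes the function $\sum\widehat u_j\,\ol{\widehat v_j}$. With $a=kt$, the operator $e^{-ia\cdot\eta}U_\eta$ acts on $\widehat u$ by the translation $\theta\mapsto\theta+\eta$.

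\begin{lemma}\label{l:return}
In a normal chart at $(p,t)$, let $\gamma\in\Gamma_p$. There are holomorphic maps $H_\gamma(z)=A_\gamma z+O(|z|^2)$, $q_\gamma(z)=O(|z|^2)$ and $Q_\gamma(z)=O(|z|^3)$ such that, for small $z$ and all $\theta$,
\begin{align}
\kappa(z,\theta+\gamma)&=\kappa\big(H_\gamma(z),\theta+\re q_\gamma(z)\big),\label{e:ret1}\\
\widehat u(z,\theta+\gamma)&=e^{-ikt\cdot\gamma}\hol_p(\gamma)^k\,e^{kQ_\gamma(z)}\,\widehat u\big(H_\gamma(z),\theta+\re q_\gamma(z)\big).\label{e:ret2}
\end{align}
The map $\gamma\mapsto A_\gamma$ is a unitary representation of $\Gamma_p$.
\end{lemma}

\begin{proof}
The map $(z,\theta)\mapsto\kappa(z,\theta+\gamma)$ is a second canonical chart centered at $p$. So \eqref{e:change} gives \eqref{e:ret1}, with $H_\gamma(0)=0$, $q_\gamma(0)=0$ and $\im q_\gamma=\phi\circ H_\gamma-\phi$. The last expression is $O(|z|^2)$, hence $q_\gamma=O(|z|^2)$. The identity extends to all $\theta$ by equivariance.

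The frames $s_t(H_\gamma(z),\theta+\re q_\gamma(z))$ and $s_t(z,\theta+\gamma)$ are both CR, with the same eigenvalue $t$. So the first is $e^{Q(z)}$ times the second, with $Q$ holomorphic. Comparing norms and using \eqref{e:normal}, we get
\[
2\re Q(z)=|z|^2-|A_\gamma z|^2+O(|z|^3).
\]
Since $\re Q$ is pluriharmonic, $A_\gamma$ is unitary and $Q_\gamma:=Q-Q(0)=O(|z|^3)$. Evaluating at $z=0$ gives $e^{Q(0)}=e^{-it\cdot\gamma}\hol_p(\gamma)$, and \eqref{e:ret2} follows. Finally $H_{\gamma+\gamma'}=H_\gamma\circ H_{\gamma'}$.
\end{proof}

Suppose that the normal charts at $(p_k,t_k)$ converge and that $\Gamma_{p_k}=\Lambda$ for all $k$. For each $\gamma\in\Lambda$, the maps $H_\gamma,q_\gamma,Q_\gamma$ then converge as well, so the remainders in Lemma~\ref{l:return} are uniform in $k$. From now on $A_\gamma$ denotes the limit matrix. After a fixed unitary change of $z$ we may assume that
\[
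A_\gamma=\operatorname{diag}(\lambda_1(\gamma),\ldots,\lambda_n(\gamma)),
\]
with characters $\lambda_l$ of $\Lambda$.

\begin{proposition}\label{p:scale}
Let $k$ run through a sequence tending to infinity. Let $a_k=kt_k$ with $t_k\in K$ and $t_k\to t$. Let $p_k\to p$ and $\Lambda$ satisfy {\rm(b)} and {\rm(c)} of Lemma~\ref{l:centre}. Assume that the characters $\nu_k(\gamma)=e^{-ia_k\cdot\gamma}\hol_{p_k}(\gamma)^k$ converge pointwise on $\Lambda$ to $\nu$. Then, in convergent normal charts $\kappa_k$ at $(p_k,t_k)$,
\begin{equation}\label{e:limit}
k^{-n}\widehat P_{k,\chi,a_k}\Big(\frac z{\sqrt k},\theta;\frac{z'}{\sqrt k},\theta'\Big)\longrightarrow
\frac{\det R_t(p)}{(2\pi)^n}\sum_{\gamma\in\Lambda}\check\chi(\gamma-\theta+\theta')\,\nu(\gamma)\,e^{A_\gamma z\cdot\ol{z'}}
\end{equation}
in $C^\infty_{\rm loc}\big((\C^n\times\R^m)^2\big)$.
\end{proposition}

The assumption on $\nu_k$ always holds along a subsequence, because $\Lambda$ is finitely generated.

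\begin{proof}
We first prove pointwise convergence. The left side depends on $\theta,\theta'$ only through $\theta-\theta'$, so we may take $\theta'=0$. By \eqref{e:flow} it equals
\begin{equation}\label{e:int}
k^{-n}(\pi/k)^{m/2}\int\check\chi_k(\eta-\theta)\,\widehat G_k\Big(\frac z{\sqrt k},\eta;\frac{z'}{\sqrt k},0\Big)\,d\eta,
\end{equation}
where $G_k$ is taken at $t_k$. By \eqref{e:normal}, $|s_{t_k}|^k$ is bounded above and below at the points considered. So \eqref{e:gauss} and Lemma~\ref{l:tail} apply to the hatted kernels. Since the action is isometric,
\begin{equation}\label{e:dist}
d\big(\kappa_k(z/\sqrt k,\eta),\kappa_k(z'/\sqrt k,0)\big)\geq d(\eta\circ p_k,p_k)-Ck^{-1/2}.
\end{equation}

Fix $\varepsilon=\min(1,\varepsilon_0/3)$ and a large $R$. The balls $B(\gamma,\varepsilon)$ with $\gamma\in\Lambda$, $|\gamma|\leq R$, are disjoint. The complement of their union lies in
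\[
\{|\eta|\geq R-1\}\cup\{|\eta|\leq R,\ \dist(\eta,\Lambda)\geq\varepsilon\}.
\]
By Lemma~\ref{l:tail}, its part in the first set contributes $O(1/R)+o(1)$ to \eqref{e:int}. By the same lemma, \eqref{e:dist} and property (c), the remaining part contributes $o(1)$.

It remains to treat the balls. Near the origin, \eqref{e:phase} and \eqref{e:Gexp} give
\[
\widehat G_k=b\,\exp\Big(2k(\Td\Phi+t_k\cdot\Td\phi)(z,z')-\tfrac k4\,\sigma\cdot\sigma\Big)+O(k^{-\infty})\qquad\text{when }z,z'=O(k^{-1/2}).
\]
By \eqref{e:normal}, $2(\Td\Phi+t_k\cdot\Td\phi)=z\cdot\ol{z'}+O(|(z,z')|^3)$ and $\sigma=\theta-\theta'+O(|(z,z')|^2)$. Combining this with \eqref{e:ret2}, we find for fixed $\gamma\in\Lambda$ and $\vartheta\in\R^m$ that
\[
k^{-n-m}\widehat G_k\Big(\frac z{\sqrt k},\gamma+\frac\vartheta{\sqrt k};\frac{z'}{\sqrt k},0\Big)\longrightarrow
\frac{\det R_t(p)}{(2\pi)^{n+m}}\,\nu(\gamma)\,e^{A_\gamma z\cdot\ol{z'}-|\vartheta|^2/4}.
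\]
For $|\vartheta|\leq\varepsilon\sqrt k$ the left side is bounded by $Ce^{-c|\vartheta|^2}+O(k^{-\infty})$, by \eqref{e:gauss}, \eqref{e:dist} and \eqref{e:free}. Substitute $\eta=\gamma+\vartheta/\sqrt k$ in \eqref{e:int}, and use dominated convergence and
\[
\pi^{m/2}\int e^{-|\vartheta|^2/4}\,d\vartheta=(2\pi)^m.
\]
The contribution of $B(\gamma,\varepsilon)$ then tends to the term of index $\gamma$ in \eqref{e:limit}. Letting $R\to\infty$ proves pointwise convergence.

For smooth convergence, let $\{u_j\}$ be an orthonormal basis of eigensections for the window $a_k+\supp\chi$. Then $\widehat u_j=e^{i(\alpha^j-a_k)\cdot\zeta}f_j(z)$, with $f_j$ holomorphic and $\alpha^j-a_k$ bounded. Apply Lemma~\ref{l:tail} to a nonnegative weight equal to $1$ on $\supp\chi$. It shows that $k^{-n}\sum_j|f_j(z/\sqrt k)|^2$ is locally bounded in $z$, uniformly in $k$. By Cauchy's formula the same holds with any $z$-derivative of $f_j(z/\sqrt k)$ in place of $f_j(z/\sqrt k)$. So the left side of \eqref{e:limit} is bounded in $C^\infty_{\rm loc}$, and the Arzel\`a--Ascoli theorem completes the proof.
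\end{proof}

We now write the limit as a Gram kernel. For a character $\lambda$ of $\Lambda$, the set
\[
\Xi_\lambda=\{\xi\in\R^m;\ e^{i\xi\cdot\gamma}=\lambda(\gamma)\text{ for all }\gamma\in\Lambda\}
\]
is a coset of $\Lambda^\perp$. By Poisson's summation formula, $\mu_\lambda=(2\pi)^{-m}\sum_{\gamma\in\Lambda}\lambda(\gamma)e^{-i\xi\cdot\gamma}$ is a positive $\Lambda^\perp$-invariant measure with support $\Xi_\lambda$. Thus
\[
\sum_{\gamma\in\Lambda}\check\chi(\gamma-\theta)\lambda(\gamma)=\int\chi(\xi)e^{i\xi\cdot\theta}\,d\mu_\lambda(\xi).
\]
Assume that $\chi\geq0$. For a multi-index $\beta$ put $\lambda^\beta=\lambda_1^{\beta_1}\cdots\lambda_n^{\beta_n}$. Expanding the exponential in \eqref{e:limit}, we see that the sum there equals $\big(F(z,\theta)\,|\,F(z',\theta')\big)$, where
\begin{equation}\label{e:model}
F:\C^n\times\R^m\to\bigoplus_\beta L^2(\chi\,d\mu_{\nu\lambda^\beta}),\qquad
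F(z,\theta)_\beta(\xi)=\frac{z^\beta}{\sqrt{\beta!}}\,e^{i\xi\cdot\theta}.
\end{equation}
The measures $\chi\,d\mu_{\nu\lambda^\beta}$ have uniformly bounded mass and support. So $F$ is smooth, and it is holomorphic in $z$.

\begin{proof}[Proof of Theorem~\ref{t:narrow}]
The upper bound is in Lemma~\ref{l:tail}. If the formula in (i) failed, it would fail by a fixed multiple of $k^n$ along a sequence $(k,a_k)$. We may assume that $t_k$ and $\nu_k$ converge. This contradicts Proposition~\ref{p:scale} with $p_k=x$, evaluated at the origin.

If (ii) failed, there would be sequences with $k^{-n}P_{k,\chi,a_k}(x_k,x_k)\to0$. Choose $p_k$ by Lemma~\ref{l:centre}, and pass to a subsequence to which Proposition~\ref{p:scale} applies. By (a) we may assume that $x_k=\kappa_k(z_k/\sqrt k,\theta_k)$ with $(z_k,\theta_k)\to(z_0,0)$. Then $k^{-n}P_{k,\chi,a_k}(x_k,x_k)$ tends to a positive multiple of $\norm{F(z_0,0)}^2$. The component $\beta=0$ gives $\norm{F(z_0,0)}^2\geq\int\chi\,d\mu_\nu$. This is positive, because $\Lambda$ is a stabilizer and so $\{\chi>0\}$ meets $\Xi_\nu$. We have reached a contradiction.
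\end{proof}

\subsection{The equivariant embedding}
Let $\Omega$ be bounded, open and resolving. Choose $\chi\in C_0^\infty(\R^m)$ with $\chi\geq0$ and $\{\chi>0\}=\Omega$. We first show that each model \eqref{e:model} is an embedding modulo $\Lambda$.

\begin{lemma}\label{l:model}
Suppose that $\Omega$ resolves $\Lambda$.
\begin{itemize}
\item[(i)] At every point, the $1+n+m$ vectors $F$, $\partial_{z_l}F$, $\partial_{\theta_j}F$ are linearly independent over $\C$.
\item[(ii)] If $F(z,\theta)$ and $F(z',\theta')$ are proportional, then $\gamma:=\theta-\theta'\in\Lambda$ and $z'=A_\gamma z$.
\end{itemize}
\end{lemma}

\begin{proof}
The set $\Omega\cap\Xi_\lambda$ is nonempty for every character $\lambda$. An identity in $L^2(\chi\,d\mu_\lambda)$ between continuous functions of $\xi$ holds at each point of this set.

(i) Suppose that $c_0F+c'\cdot\partial_zF+c''\cdot\partial_\theta F=0$. The component $\beta=0$ gives $c_0+ic''\cdot\xi=0$ on $\Omega\cap\Xi_\nu$. The differences of points of this set span $\R^m$. Otherwise a line orthogonal to all of them would lie in the discrete group $\Lambda$, by Definition~\ref{d:res}. So $c''=0$ and $c_0=0$. The components with $|\beta|=1$ then give $c'=0$.

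(ii) Suppose that $F(z,\theta)=c_0F(z',\theta')$. The component $\beta=0$ gives $e^{i\xi\cdot\gamma}=c_0$ on $\Omega\cap\Xi_\nu$. Hence $\gamma\in\Lambda$ and $c_0=\nu(\gamma)$. The component belonging to the monomial $z_l$, evaluated at a point of $\Omega\cap\Xi_{\nu\lambda_l}$, gives $z_l\nu(\gamma)\lambda_l(\gamma)=c_0z'_l$. Thus $z'_l=\lambda_l(\gamma)z_l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:embed}]
(i) By Theorem~\ref{t:narrow}(ii), the sections of the window $a+\Omega$ have no common zero. Integrating the lower bound over $X$ gives $\dim\cH^0_{b,a+\Omega}\geq ck^n$. Integrating the upper bound, for a nonnegative weight equal to $1$ on $\Omega$, gives $\dim\cH^0_{b,a+\Omega}\leq Ck^n$.

Being a CR embedding does not depend on the basis. We use the sections $\chi(\alpha^j-a)^{1/2}u_j$, where $\{u_j\}$ is an orthonormal basis of eigensections. Let $\mathbf u$ be the vector of their coefficients in a local CR frame. Consider the condition
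\begin{equation}\label{e:indep}
\mathbf u,\ Z_1\mathbf u,\ldots,Z_n\mathbf u,\ T_1\mathbf u,\ldots,T_m\mathbf u\ \text{ are linearly independent over }\C.
\end{equation}
Let $f$ be the Kodaira map in affine coordinates. Condition \eqref{e:indep} says that, for $V\in\C TX$, we have $Vf=0$ only if $V\in T^{0,1}X$. It follows that $f$ is an immersion. Moreover $df(V)$ has type $(1,0)$ exactly when $\ol Vf=0$, that is, when $V\in T^{1,0}X$. Since $X$ is compact, it suffices to prove \eqref{e:indep} and injectivity.

Suppose that one of these fails along a sequence $k\to\infty$, with $a_k\in kK$. Then either \eqref{e:indep} fails at points $x_k$, or there are points $x_k\neq x'_k$ with the same image. Apply Lemma~\ref{l:centre} to $x_k$, and pass to a subsequence to which Proposition~\ref{p:scale} applies. Put
\[
F_k(z,\theta)=k^{-n/2}\Big(\chi(\alpha^j-a_k)^{1/2}\,\widehat u_j(z/\sqrt k,\theta)\Big)_j.
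\]
The Gram kernel $(F_k(\cdot)\,|\,F_k(\cdot))$ converges in $C^\infty_{\rm loc}$ to a positive multiple of the Gram kernel of $F$. Lemma~\ref{l:model} applies, because $\Lambda=\Gamma_{p_k}$. We say that $v=(z,\theta)$ \emph{represents} the point $\kappa_k(z/\sqrt k,\theta)$. By Lemma~\ref{l:centre}(a), we may assume that $x_k$ is represented by $v_k\to v=(z_0,0)$.

\emph{Step 1: condition \eqref{e:indep}.} In the rescaled coordinates, $k^{-1/2}Z_l$ converges to $\partial_{z_l}$ and $T_j=\partial_{\theta_j}$. So the Gram determinant of $F_k$, $k^{-1/2}Z_lF_k$, $T_jF_k$ at $v_k$ has a positive limit, by Lemma~\ref{l:model}(i). Hence \eqref{e:indep} holds at $x_k$ for large $k$. We are left with the case of points $x_k\neq x_k'$ with the same image.

\emph{Step 2: $x_k'$ lies in the same model.} Equality holds in the Cauchy--Schwarz inequality, so Theorem~\ref{t:narrow}(ii) gives
\[
|P_{k,\chi,a_k}(x_k,x'_k)|^2=P_{k,\chi,a_k}(x_k,x_k)\,P_{k,\chi,a_k}(x'_k,x'_k)\geq c^2k^{2n}.
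\]
By Lemma~\ref{l:tail}, for a large fixed $R$ the set $\{|\eta|>R\}$ contributes at most $\frac c2k^n$ to \eqref{e:flow}. The same lemma, applied to $\{|\eta|\leq R\}$, then gives $\eta_k$ with $|\eta_k|\leq R$ and $d(\eta_k\circ x_k,x'_k)=O(k^{-1/2})$. So $x'_k$ is represented by a bounded sequence $v'_k$, and we may assume that $v'_k\to v'$.

The Gram determinant of $F_k(v_k)$ and $F_k(v'_k)$ vanishes. Hence $F(v)$ and $F(v')$ are proportional. By Lemma~\ref{l:model}(ii), $v'=(A_\gamma z_0,-\gamma)$ for some $\gamma\in\Lambda$. Write $v_k=(z_k,\theta_k)$. By \eqref{e:ret1}, the point $x_k$ is also represented by
\[
v''_k=\Big(\sqrt k\,H_\gamma(z_k/\sqrt k),\ \theta_k-\gamma+\re q_\gamma(z_k/\sqrt k)\Big),
\]
and $v''_k\to v'$.

\emph{Step 3: the difference quotient.} We have $v'_k\neq v''_k$, since $x'_k\neq x_k$. We may assume that $(v''_k-v'_k)/|v''_k-v'_k|$ tends to a real unit vector $e$. The vectors
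\[
F_k(v'_k)\qquad\text{and}\qquad\frac{F_k(v''_k)-F_k(v'_k)}{|v''_k-v'_k|}
\]
are linearly dependent. The entries of their Gram matrix are averages, over the segment from $v_k'$ to $v_k''$, of the Gram kernel of $F_k$ and its derivatives of order at most two. Passing to the limit, we find that $F(v')$ and $\partial_eF(v')$ are linearly dependent. But $F$ is holomorphic in $z$, so $\partial_eF$ is a nontrivial linear combination of the $\partial_{z_l}F$ and $\partial_{\theta_j}F$. This contradicts Lemma~\ref{l:model}(i), and (i) is proved.

(ii) Since $\Omega$ is not resolving, there are $x\in X$, a coset $\Xi$ of $\Gamma_x^\perp$ and $\theta\notin\Gamma_x$ such that $e^{i\xi\cdot\theta}$ takes at most one value on $\Omega\cap\Xi$. Suppose that $u\in\cH^0_{b,\alpha}(X,L^k)$ and $u(x)\neq0$. Then $e^{i\alpha\cdot\gamma}=\hol_x(\gamma)^k$ for all $\gamma\in\Gamma_x$. This confines $\alpha$ to one coset $\Xi^{(k)}$ of $\Gamma_x^\perp$.

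Let $a$ be any point of the coset $\Xi^{(k)}-\Xi$. Every eigensection in the window $a+\Omega$ that does not vanish at $x$ has $\alpha-a\in\Omega\cap\Xi$. If there is no such section, $\Psi_{k,a+\Omega}$ is not defined at $x$. Otherwise $e^{i\alpha\cdot\theta}$ is the same for all of them. By equivariance, $\Psi_{k,a+\Omega}$ then takes the same value at the distinct points $x$ and $\theta\circ x$. Finally, $\R^m/\Gamma_x^\perp$ is compact. So there is $r$ such that every coset of $\Gamma_x^\perp$ meets every ball of radius $r$. This proves (ii).

If $K$ has nonempty interior, then $kK$ contains a ball of radius $r$ for large $k$, which gives the last assertion.
\end{proof}

\end{document}
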